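# Smooth monopoles on torus knots in the Ω-background

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct smooth BPS monopoles of finite action in the Ω-deformed $\mathcal N=2$ $SU(2)$ gauge theory whose worldlines are torus knots. Let $\epsilon_1=p\epsilon$ and $\epsilon_2=q\epsilon$, and let the scalar have eigenvalues $\pm N\epsilon/2$ at infinity. A solution whose Higgs zeros form a union of $(p,q)$ torus knots exists if and only if $N$ is an integer greater than $2pq$. The ADHM data come from a flow on the semigroup generated by $p$ and $q$, and we give them in closed form for the lightest trefoil. For large $N$, any prescribed link of such orbits on a squashed three-sphere is exactly the zero set of a solution. The Alexander and HOMFLY polynomials of the knot are recovered from the fermion zero modes.

## 1 Introduction

The Ω-background [1] ties the scalar of an $\mathcal N=2$ vector multiplet to a rotation of space-time, so a supersymmetric defect has to follow the orbits of that rotation. The deformed BPS equations were studied in [2]. Bulycheva and Gorsky [3] argued that at $\epsilon_1/\epsilon_2=p/q$ a monopole moves along the $(p,q)$ torus knot in a squashed three-sphere, and they proposed to connect this configuration with the invariants of the knot.

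Their argument fixes the direction of the worldline on the assumption that the monopole exists. It does not produce the fields. It therefore leaves open whether there is a smooth solution, at which points of the Coulomb branch it exists, and whether its core is really knotted.

We answer these questions for the group $SU(2)$. Let $p,q\ge2$ be coprime, use units in which $\epsilon_1=p$ and $\epsilon_2=q$, and let $\pm N/2$ be the eigenvalues of the Higgs field at infinity. The worldline is the zero set of the Higgs field. We call a smooth BPS solution of finite action *knotted* if this set is a non-empty union of orbits that are $(p,q)$ torus knots. The results are the following.

**(A)** A knotted solution exists if and only if $N$ is an integer and $N>2pq$. A knotted solution of magnetic charge $m$ has $N>2mpq$ and instanton number $m(N-mpq)$.

**(B)** Let $\gamma_1,\dots,\gamma_m$ be distinct knotted orbits on one squashed sphere. For every sufficiently large integer $N$ there is a solution whose Higgs field vanishes exactly on $\gamma_1\cup\dots\cup\gamma_m$. The zeros are transversally nondegenerate, and each core approaches the Prasad–Sommerfield monopole as $N\to\infty$.

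**(C)** At $m=1$ the character of the Dirac zero modes is the Alexander polynomial of the knot times a Kaluza–Klein factor. For the solutions of Section 3 with $N\ge3pq$, the zero modes also determine the HOMFLY polynomial.

The solutions are instantons invariant under a weighted circle action. For the weights $(1,0)$ and $(1,\pm1)$ such instantons are the hyperbolic and the singular monopoles [4]. Equivariant instantons with general weights were studied by Furuta, Hashimoto and Austin [5], and their ADHM description was developed further by Lang [6]. The lattice equations of Section 3 appear, on a rectangle, for torus-invariant instantons in [5] and in the work of Ward [7]. Loops of Higgs zeros are known for dyonic instantons [8], where the scalar obeys a different equation. Heavy monopoles have been glued into abelian backgrounds on three-manifolds in [9]. What is new here is the control of the Higgs zeros, which gives the sharp threshold in (A) and the exact worldlines in (B). Statement (C) follows from the index theorem and a theorem of Oblomkov and Shende [10], once the zero modes are identified.

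Section 2 derives the necessary conditions in (A), and Section 3 constructs a knotted solution for every allowed $N$. Section 4 proves (B), and Section 5 treats the knot invariants. Open questions are collected in Section 6. The Appendix describes the monopole core.

## 2 BPS equations and quantization of the mass

### 2.1 Monopoles in the Ω-background

Put $z=x_1+ix_2$ and $w=x_3+ix_4$. Let $V=\partial_\theta$ and $\partial_\rho$ generate the action
$$(z,w)\mapsto\big(e^{p(\rho+i\theta)}z,\ e^{q(\rho+i\theta)}w\big).$$
The deformation replaces the adjoint scalar by $\Phi=\varphi+i\Omega^\mu D_\mu$. For real $\epsilon_{1,2}$ we take $\Phi$ to be a constant multiple of
$$\mathcal L=D_V+i\phi .$$
Here $\mathcal L$ acts on the rank two bundle $E$, and $\phi$ is Hermitian and traceless. Then $[\Phi,\bar\Phi]=0$, and the BPS equations are
$$F+\tilde F=0,\qquad \iota_VF=iD\phi . \tag{2.1}$$
The second equation says that $\mathcal L$ commutes with $D$. These are the equations on which the path integral localizes [1], and they make every term of the monopole equation of [3] vanish. Away from the origin they form a Bogomolny equation on the three-dimensional space of orbits.

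Since $D_V\phi=0$, the zero set of $\phi$ consists of orbits of $V$. The orbits off the planes $z=0$ and $w=0$ are $(p,q)$ torus knots on the squashed spheres $p^2|z|^2+q^2|w|^2=\mathrm{const}$. Thus a solution is knotted when $\phi$ has zeros, but none on these two planes.

We say that a section $s$ has weight $n$ if $\mathcal Ls=ins$. If $s$ is also holomorphic, then $D_Vs=iD_\rho s$, and hence
$$D_\rho s=(n-\phi)s,\qquad \frac{\langle s,\phi s\rangle}{|s|^2}=n-\tfrac12\partial_\rho\log|s|^2 . \tag{2.2}$$

### 2.2 Constraints from the fixed points

A non-flat solution of finite action extends to an irreducible instanton on $S^4$ [11], and (2.1) extends $\phi$ as well. Let $\pm\lambda$ and $\pm\lambda_0$ be the eigenvalues of $\phi$ at infinity and at the origin. Here $\lambda,\lambda_0\ge0$ and $N=2\lambda$.

The operator $\exp(2\pi\mathcal L)$ is a covariantly constant gauge transformation, so it equals $\pm1$. At the two fixed points $\mathcal L=i\phi$. Therefore $2\lambda$ and $2\lambda_0$ are integers.

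The Atiyah–Bott formula, used as in [5], gives the character of the space $K$ of Dirac zero modes:
$$\operatorname{ch}K=\frac{t^{\lambda}+t^{-\lambda}-t^{\lambda_0}-t^{-\lambda_0}}{(t^{p/2}-t^{-p/2})(t^{q/2}-t^{-q/2})}. \tag{2.3}$$
At $t=1$ this is the instanton number $k=(\lambda^2-\lambda_0^2)/pq$, so $\lambda>\lambda_0$.

Now let the solution be knotted. It is then non-flat, and $\lambda_0>0$. The positive eigenline of $\phi$ is defined on the whole sphere $\{w=0\}\cup\infty$. The element $\exp(2\pi\mathcal L/p)$ fixes this sphere pointwise and acts on the eigenline by a root of unity, which is constant by continuity. Comparing its values at $0$ and $\infty$ gives $\lambda-\lambda_0\in p\mathbb Z$. The other plane gives $\lambda-\lambda_0\in q\mathbb Z$. Hence
$$\lambda-\lambda_0=mpq,\qquad N>2mpq,\qquad k=m(N-mpq), \tag{2.4}$$
with an integer $m\ge1$. This integer is the magnetic charge: it is the difference between the degrees of the eigenline on a large and a small sphere in the orbit space. This proves the necessary conditions in (A).

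The opposite relative sign of the two rotations needs no separate treatment. The map $(z,w)\mapsto(z,\bar w)/(|z|^2+|w|^2)$ is conformal and preserves orientation. It turns the weights $(p,q)$ into $(p,-q)$ and exchanges $\lambda$ with $\lambda_0$. For that sign, the construction below therefore gives a knotted solution for every positive integer $N$.

## 3 Torus knot monopoles from the ADHM construction

### 3.1 Flows on the semigroup

Fix an integer $N>2pq$, and let $\Gamma=p\mathbb Z_{\ge0}+q\mathbb Z_{\ge0}$. We use the classical symmetry
$$n\in\Gamma\iff pq-p-q-n\notin\Gamma .$$
It implies that $\Gamma$ contains every $n>pq-p-q$. It also gives $jp-q\notin\Gamma$ for $j<q$, and $jq-p\notin\Gamma$ for $j<p$.

Put $T=N-p-q$ and
$$S=\{n\in\Gamma:\ T-n\in\Gamma\}=\Gamma\setminus(\Gamma+N-pq).$$
Then
$$\sum_{n\in S}t^n=\frac{(1-t^{pq})(1-t^{N-pq})}{(1-t^p)(1-t^q)} . \tag{3.1}$$
Draw the arrows $n\to n+p$ and $n\to n+q$ whenever both ends lie in $S$. Every arrow lies on a path from $0$ to $T$. Because $N>2pq$, the vertex
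$$n_*=T-pq$$
belongs to $S$.

We need positive numbers $a_n$ on the arrows $n\to n+p$ and $b_n$ on the arrows $n\to n+q$, extended by zero to absent arrows, such that
$$a_n+b_n=a_{n-p}+b_{n-q}+\delta_{n,0}-\delta_{n,T}, \tag{3.2}$$
$$a_nb_{n+p}=b_na_{n+q}, \tag{3.3}$$
$$a_{n_*}a_{n_*+p}=b_{n_*}b_{n_*+q}. \tag{3.4}$$
The first two equations are the ADHM constraints. The third will keep the monopole away from both coordinate planes.

The non-negative solutions of (3.2) are the unit flows from $0$ to $T$. They form the convex hull of the paths. On this polytope we minimize the strictly convex function
$$\sum_n(a_n\log a_n+b_n\log b_n)-\kappa\sum_na_n,\qquad\kappa\in\mathbb R .$$
The minimizer is unique and continuous in $\kappa$. It is positive on every arrow, because $x\log x$ has infinite slope at zero. With Lagrange multipliers $l_n$ for (3.2), it satisfies
$$1+\log a_n=\kappa+l_{n+p}-l_n,\qquad 1+\log b_n=l_{n+q}-l_n .$$
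This gives (3.3) when $n$ and $n+p+q$ lie in $S$. Otherwise both sides of (3.3) vanish.

As $\kappa\to-\infty$, every limit point minimizes $\sum a_n$, and among such flows it minimizes the first sum. It is therefore positive exactly on the arrows of the paths with the fewest $p$-steps. These are the paths with fewer than $q$ such steps, since the number of $p$-steps is fixed modulo $q$.

A path through $n_*\to n_*+p$ has to finish with $q$ consecutive $p$-steps, so $a_{n_*}\to0$. On the other hand, one can reach $n_*$ with fewer than $q$ steps of length $p$ and finish with $q$-steps only. So $b_{n_*}$ and $b_{n_*+q}$ stay bounded away from zero. Hence the left side of (3.4) is the smaller one for $\kappa\ll0$.

For $\kappa\gg0$ the roles are exchanged, since $p\sum a_n+q\sum b_n=T$. By continuity, (3.4) holds for some $\kappa$.

### 3.2 The gauge field and the Higgs field

Let $K$ have the orthonormal basis $v_n$, $n\in S$, and let $W$ have the orthonormal basis $f_\pm$. Define
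$$B_1v_n=\sqrt{a_n}\,v_{n+p},\quad B_2v_n=\sqrt{b_n}\,v_{n+q},\quad If_-=v_0,\quad If_+=0,\quad Jv_n=\delta_{n,T}f_+ .$$
Equations (3.3) and (3.2) become
$$[B_1,B_2]+IJ=0,\qquad [B_1,B_1^\dagger]+[B_2,B_2^\dagger]+II^\dagger-J^\dagger J=0 .$$
Following [12], set
$$\alpha=\begin{pmatrix}B_1-z\\B_2-w\\J\end{pmatrix},\qquad\beta=(w-B_2,\ B_1-z,\ I),\qquad M=\alpha^\dagger\alpha=\beta\beta^\dagger .$$
Away from the origin $M$ is invertible, because $B_1$ and $B_2$ are nilpotent. At the origin it is diagonal with positive entries.

Let $\Pi$ be the orthogonal projector onto $E=\ker\beta\cap\ker\alpha^\dagger\subset K\oplus K\oplus W$. Then $D=\Pi d$ is a smooth anti-self-dual connection with $k=|S|=N-pq$.

Let $\Lambda$ be the diagonal operator that equals $n+q-\lambda$ and $n+p-\lambda$ on the two copies of $v_n$, and $\pm\lambda$ on $f_\pm$. The maps $\alpha$ and $\beta$ are homogeneous for this grading, so $\partial_V+i\Lambda$ commutes with $\Pi$. Thus $\phi=\Pi\Lambda\Pi$ solves (2.1).

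At infinity $E$ tends to $W$, so the eigenvalues of $\phi$ are $\pm\lambda$. By (3.1), the character of the fibre at the origin is
$$t^\lambda+t^{-\lambda}-t^{-\lambda}(1-t^p)(1-t^q)\sum_{n\in S}t^n=t^{\lambda-pq}+t^{pq-\lambda}.$$
So $\lambda_0=\lambda-pq>0$, and the charge is $m=1$.

### 3.3 The Higgs field on the coordinate planes

We now show that $\phi\ne0$ on the plane $w=0$. Consider the orthogonal sections
$$s=\Pi f_+=f_+-\alpha M^{-1}v_T,\qquad s'=\Pi f_-=f_--\beta^\dagger M^{-1}v_0 .$$
The section $s$ is holomorphic of weight $\lambda$. By the circle symmetry we may take $z>0$.

Call a residue class of $S$ modulo $p$ a *row*. At $w=0$ the matrix $M$ is block diagonal with respect to the rows, and each block is tridiagonal with negative off-diagonal entries. In the row of $T$ we have $b_n>0$ for $n\le n_*$ and $b_n=0$ for $n>n_*$. We also have $a_{n_*+q}=0$.

**The case $p\mid N$.** From $D_\rho s=-\Pi(\partial_\rho\alpha)M^{-1}v_T$ and (2.2) we get
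$$\langle s',\phi s\rangle=-pz\,\langle M^{-1}v_0,\ B_2M^{-1}v_T\rangle .$$
Each block of $M$ is positive definite with negative off-diagonal entries, so its inverse has strictly positive entries. The entries of $B_2$ are non-negative. Moreover, the arrow $n_*\to n_*+q$ joins the row of $T$ to the row of $0$, because $T+q\equiv N\equiv0\pmod p$. Hence the matrix element is nonzero.

**The case $p\nmid N$.** Put $y=z^2$. The row of $T$ starts at a vertex $jq$ with $0\le j<p$. Since $(j+1)q\equiv N\pmod p$, we have $j+1<p$, and therefore
$$a_{(j+1)q-p}=0. \tag{3.5}$$

We have $|s|^2=1-\langle v_T,M^{-1}v_T\rangle$. Gaussian elimination along the row gives
$$|s|^{-2}=1+\frac1{Y_T},\qquad Y_{jq}=b_{jq}+y,\qquad Y_n=b_n+\frac{y\,Y_{n-p}}{a_{n-p}+Y_{n-p}} . \tag{3.6}$$

For $n\le n_*$ define $R_n(y)$ by $b_n/Y_n=1-y/R_n$. Then $R_{jq}=y+b_{jq}$. For the later vertices, (3.6) and (3.3) give
$$R_n=y+b_n+\frac{b_na_{n-p}}{Y_{n-p}}=y+b_n+a_{n+q-p}\Big(1-\frac y{R_{n-p}}\Big).$$
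Using (3.5) at the first vertex, and the conservation law (3.2) at $n+q$, we find for all $n\le n_*$
$$R_n(0)=b_n+a_{n+q-p}=a_{n+q}+b_{n+q}. \tag{3.7}$$

Every $R_n$ is non-decreasing in $y$. This is clear for $n=jq$. If it holds for $R_{n-p}$, then
$$\Big(\frac y{R_{n-p}}\Big)'\le\frac1{R_{n-p}(0)}\le\frac1{a_{n+q-p}},$$
and the recursion gives $R_n'\ge0$.

At $n=n_*$, equation (3.7) reads $R_{n_*}(0)=b_{n_*+q}$. Consequently
$$-\Big(\frac1{Y_{n_*}}\Big)'=\frac1{b_{n_*}}\Big(\frac y{R_{n_*}}\Big)'\le\frac1{b_{n_*}b_{n_*+q}} . \tag{3.8}$$

At the last $q$ vertices of the row $b_n=0$, so $y/Y_n=1+a_{n-p}/Y_{n-p}$. Iterating this relation gives
$$y^q|s|^{-2}=y^2G(y)+c\Big(y+a_{n_*+p}+\frac{a_{n_*}a_{n_*+p}}{Y_{n_*}}\Big),$$
where $c>0$ and $G$ is a polynomial with positive coefficients. By (3.8) and the balance condition (3.4), the bracket is non-decreasing. Hence
$$\tfrac12\partial_\rho\log|s|^2=p\,y\,\partial_y\log|s|^2\le pq .$$
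Equation (2.2) now gives $\langle s,\phi s\rangle\ge(\lambda-pq)|s|^2>0$.

Equations (3.2)–(3.4) are symmetric under $p\leftrightarrow q$, $a\leftrightarrow b$. So $\phi$ has no zeros on the plane $z=0$ either.

Finally, $\phi$ must vanish somewhere. Otherwise its eigenlines would split $E$ over $S^4$, and this would force $k=0$ because $H^2(S^4)=0$. The solution is therefore knotted, and (A) is proved.

*Example.* The lightest trefoil has $(p,q)=(2,3)$, $N=13$ and $k=7$. Here $S=\{0,2,3,4,5,6,8\}$ and $n_*=2$. If $\nu$ is the real root of $\nu^3+\nu=1$, then (3.2)–(3.4) are solved by
$$a_0=a_6=1-\nu^2,\quad a_2=a_4=\nu^3,\quad a_3=\nu^2-\nu^4,\quad b_0=b_5=\nu^2,\quad b_2=b_3=\nu^4 .$$

## 4 Heavy monopoles and the Seifert surface

To prove (B) we fix the holomorphic structure and solve for the Hermitian metric. Take the trivial holomorphic bundle on $\mathbb C^2$ with a frame $e_1,e_2$, where $e_1\wedge e_2=1$. Define $\mathcal L$ by giving $e_1$ and $e_2$ the weights $\lambda_0$ and $-\lambda_0$, with $\lambda_0=\lambda-mpq$.

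An invariant metric $H$ with $\det H=1$ determines its Chern connection, and then $\phi$ through $\mathcal L=D_V+i\phi$. The system (2.1) reduces to the single equation
$$\hat F_H:=F_{z\bar z}+F_{w\bar w}=0 .$$
Below, the constants $C$ do not depend on $N$.

### 4.1 The abelian field

The orbit $\gamma_i$ passes through a point $(z_i,w_i)$ and lies on a curve $\Sigma_i=\{z^q=c_iw^p\}$. The $c_i$ are distinct, and this is the only property of the link that we use. Put $Q=\prod_i(z^q-c_iw^p)$.

Around the punctured curves we use disjoint tubes with coordinates
$$z=z_i\,e^{p\zeta+q|w_i/z_i|\xi},\qquad w=w_i\,e^{q\zeta-p|z_i/w_i|\xi},\qquad\zeta=\rho+i\theta,\quad|\xi|<\xi_0 .$$
Let $r^2=\rho^2+|\xi|^2$, so that $\gamma_i=\{r=0\}$. Lower bounds on $r$ are understood to hold at all points outside the tubes. In these coordinates $Q=\xi\,e^{mpq\zeta}Q_i(\xi)$ with $Q_i\ne0$. The Euclidean metric is a constant multiple of $|d\zeta|^2+|d\xi|^2$, up to terms $O(r)$.

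The knots cut $\{Q=0\}$ into an unbounded part $\Sigma^+$ and a bounded part $\Sigma^-$. The latter is the Seifert surface of [3], and it will carry the Dirac string. Define
$$u(x)=-\frac1\pi\int_{\Sigma^-}\frac{dA(x')}{|x-x'|^2},\qquad u'=\log|Q|^2-u .$$
Then $\Delta u=4\pi\delta_{\Sigma^-}$ and $\Delta u'=4\pi\delta_{\Sigma^+}$.

Near $\gamma_i$ write $u=\log(r+\rho)+v_i$. The function $\log(r+\rho)=\log|\xi|^2-\log(r-\rho)$ has the same source on $\Sigma^-$ as $u$, and elsewhere it is harmonic in the flat coordinates $(\rho,\xi)$. It has no source on $\gamma_i$, since its gradient has integral $O(\eta^2)$ over $r<\eta$. Hence $\Delta v_i=O(1/r)$, and the $j$-th derivatives of $\Delta v_i$ are $O(r^{-1-j})$.

This is an elliptic equation in the three variables $(\rho,\xi)$ with a source in $L^2$. So $v_i\in W^{2,2}\subset C^{1/2}$, and interior estimates give
$$|\nabla^j(v_i-v_i(0))|\le C_j\,r^{1/2-j}. \tag{4.1}$$

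Put $\mu_i=e^{-v_i(0)/2}$ and
$$P_i=\frac{e^{(N-mpq)\zeta}}{\mu_i^2Q_i(\xi)} .$$
Choose a weighted homogeneous polynomial $P$ of degree $N-mpq$ that equals $P_i$ on each $\Sigma_i$. For large $N$ it exists: take a monomial times a Lagrange polynomial in $z^q$ and $w^p$.

The section $s=Qe_1+Pe_2$ has weight $\lambda$. In the $i$-th tube define the sections of weight zero
$$s_+=\mu_ie^{-\lambda\zeta}s,\qquad s_-=\frac{e^{\lambda_0\zeta}}{\mu_iQ_i}\,e_2 .$$
They satisfy $s_+\wedge s_-=\xi$, and $s_+=s_-$ at $\xi=0$. For odd $N$ they share a sign ambiguity, which does not affect any metric.

These are the holomorphic data of the Prasad–Sommerfield monopole. As shown in the Appendix, its metric $H_{PS}$ is
$$|s_\pm|^2=e^{\mp2\lambda\rho}(r\coth2\lambda r\pm\rho),\qquad\langle s_+,s_-\rangle=\frac r{\sinh2\lambda r}. \tag{4.2}$$

### 4.2 The approximate solution

Let $\delta=N^{-1/2}$. Let $\chi$ be a cutoff equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Set
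$$u_\delta=u-\sum_i\chi(r/4\delta)\,(v_i-v_i(0)),\qquad u'_\delta=\log|Q|^2-u_\delta,\qquad\chi_i=\chi(2|\xi|/\delta).$$
In the region $r\ge\delta$ the supports of the $\chi_i$ split into two families of thin tubes $U^\pm$, on which $\pm\rho\ge\delta/2$. In this region we define a metric $H_{ab}$ by means of the sections
$$\sigma=\frac{e_2}Q-\sum_i\frac{\chi_i}{QP_i}\,s,\qquad\sigma'=\frac sQ-\sum_i\frac{\chi_iP_i}Q\,e_2 .$$

- Off $U^-$ and the origin, the frame $(s,\sigma)$ is orthogonal, with $|s|^2=|\sigma|^{-2}=e^{u_\delta}$.
- Off $U^+$, the frame $(\sigma',e_2)$ is orthogonal, with $|e_2|^2=|\sigma'|^{-2}=e^{u'_\delta}$.

The two definitions agree outside $U^\pm$, and the poles at $\xi=0$ cancel. Near the origin $\sigma'=e_1+Q^{-1}(P-\sum\chi_iP_i)\,e_2$. The coefficient of $e_2$ is weighted homogeneous of degree $N-2mpq$, so for large $N$ it is of class $C^{20}$, which is enough for what follows.

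At each point we can use a description in which the potential, $u_\delta$ or $u'_\delta$, has its singular set at distance at least $\delta/C$. The potential is then $O(\log N)$, and its $j$-th derivatives are $O(\delta^{-j})$. At infinity the $j$-th derivatives of $u$ are $O(|x|^{-2-j})$.

Call a term *negligible* if it and its first ten derivatives are bounded by $e^{-N^{1/3}}(1+|x|)^{-20}$. The frames fail to be holomorphic only through the forms $\bar\partial\chi_i/QP_i$ on $U^+$ and $P_i\bar\partial\chi_i/Q$ on $U^-$. These forms and their derivatives are bounded by $N^Ce^{-(N-C)|\rho|}$, and $|\rho|\ge\delta/2$. So they are negligible. Up to negligible terms, the curvature of $H_{ab}$ is therefore diagonal and is given by $\partial\bar\partial$ of the potential. Its Higgs field has the eigenvalues
$$\pm\big(\lambda-\tfrac12\partial_\rho u_\delta\big)=\pm\big(\lambda_0+\tfrac12\partial_\rho u'_\delta\big).$$

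On $\delta\le r\le2\delta$ the metrics $H_{ab}$ and $H_{PS}$ differ negligibly. For $|\xi|\ge\delta/2$ this is read off from (4.2), because there $H_{ab}$ is diagonal with $|s_\pm|^2=e^{\mp2\lambda\rho}(r\pm\rho)$. In $U^\pm$, the norm of $s_\pm$ agrees in the same way. The off-diagonal entry of $H_{PS}$ in the orthogonal frame is, up to sign,
$$\frac{\langle s_+,s_-\rangle-\chi_i|s_\pm|^2}{\xi}.$$
The numerator is exponentially small with all its derivatives and vanishes at $\xi=0$, so the quotient is negligible. The remaining entry is fixed by the determinant.

We can now define the approximate solution $H_0$. It equals $H_{PS}$ for $r\le\delta$ and $H_{ab}$ for $r\ge2\delta$. In between we set
$$H_0=H_{ab}\exp\big(\chi(r/2\delta)\log(H_{ab}^{-1}H_{PS})\big).$$
In the core $|F|\le Cr^{-2}$, and the metric of space differs from the model one by $O(r)$. So $|\hat F_{H_0}|\le C/r$ there. Combining this with (4.1), and writing $\ell=(1+|x|)/N$, we obtain
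$$|\hat F_{H_0}|\le Cr^{-3/2}\,\mathbf 1_{r\le4\delta}+\text{negligible},\qquad|\nabla^jF_{H_0}|\le C\ell^{-2-j}\quad(j\le3). \tag{4.3}$$
The Higgs field $\phi_0$ of $H_0$ is the Prasad–Sommerfield hedgehog for $r\le\delta$. For $r\ge\delta$ its positive eigenvalue is at least $\lambda/2$.

### 4.3 The exact solution and its zeros

We use three standard results. In each of them $\hat F_H=0$, $\det H=\det H_0$ and $h=H_0^{-1}H$.

1. On a ball, every smooth boundary metric extends uniquely to a solution $H$ [13].
2. The inequality $\Delta\log\operatorname{tr}h\ge-C|\hat F_{H_0}|$ holds [14].
3. On a unit ball, bounds on $\log h$ and on $\nabla^jF_{H_0}$ for $j\le3$ give a $C^4$ bound for $\log h$ on the half ball [15].

As in [16], we solve the Dirichlet problem with boundary value $H_0$ on larger and larger balls. By uniqueness the solutions are invariant and unimodular. The maximum principle and (4.3) give
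$$0\le\log\tfrac12\operatorname{tr}h\le C\int\frac{|\hat F_{H_0}(x')|}{|x-x'|^2}\,d^4x'\le\frac{C\delta^{1/2}}{(1+|x|)^2}.$$
In the last step, integration along the orbits reduces the kernel near a knot to the three-dimensional Coulomb kernel. A subsequence therefore converges to a smooth solution $H$ on $\mathbb C^2$ with
$$|\log h|\le CN^{-1/8}(1+|x|)^{-1}. \tag{4.4}$$

Apply the third result on balls of radius $\ell$, and interpolate between $C^0$ and $C^4$. This gives
$$\ell\,|\nabla h|+\ell^2|\nabla^2h|\le CN^{-1/16}. \tag{4.5}$$
The same argument at fixed $N$, on balls of radius $|x|/2$, gives $\nabla h=O(|x|^{-3/2})$ and $F_H=O(|x|^{-5/2})$ at infinity. So the action is finite.

The exact Higgs field is
$$\phi=\phi_0-h^{-1}(pz\nabla_z+qw\nabla_w)h,$$
where $\nabla$ is the connection of $H_0$. Its eigenvalues thus tend to $\pm\lambda$ at infinity. By (4.5), $|\phi-\phi_0|\le CN^{15/16}$ everywhere, and $|\nabla(\phi-\phi_0)|\le CN^{31/16}$ near the knots. The same bounds hold for $h^{1/2}\phi h^{-1/2}$, which is Hermitian with respect to $H_0$.

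On the other hand, $|\phi_0|\ge C^{-1}\min(N^2r,N)$. Hence all zeros of $\phi$ lie in the region $r\le CN^{-17/16}$. There the transverse derivative of $\phi_0$ is invertible and of size $N^2$. By the inverse function theorem, $\phi$ vanishes on exactly one orbit near each $\gamma_i$, and this zero is nondegenerate. Estimate (4.5) also shows that the core, magnified by the factor $N$, converges to the Prasad–Sommerfield monopole.

It remains to put the zeros exactly on the prescribed orbits. Let the orbits used in the construction vary over small closed balls in the orbit space. All constants above are uniform on these balls.

The metric $H$ is the only solution with $h\to1$ at infinity, because $\operatorname{tr}(H^{-1}H')$ is subharmonic for any two solutions. Together with (4.4) and the interior estimate, this uniqueness shows that $H$ depends continuously on the orbits. The positions of the zeros thus define a continuous map that lies within $CN^{-17/16}$ of the identity. By Brouwer's theorem, for large $N$ it takes the prescribed value. This proves (B).

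## 5 Torus knot invariants from the zero modes

For any knotted solution with $m=1$, formula (2.3) factorizes:
$$\operatorname{ch}K=\frac{t^{k/2}-t^{-k/2}}{t^{1/2}-t^{-1/2}}\,\Delta_{p,q}(t),\qquad\Delta_{p,q}(t)=\frac{(t^{pq/2}-t^{-pq/2})(t^{1/2}-t^{-1/2})}{(t^{p/2}-t^{-p/2})(t^{q/2}-t^{-q/2})}.$$
The first factor counts $k=N-pq$ modes of consecutive momenta along the worldline. The second is the Alexander polynomial of the knot.

The zero modes carry more structure. By ADHM reciprocity [12], they form the space $K$ of Section 3, and $B_1,B_2$ are the matrix elements of the coordinates $z,w$. The graded subspaces of $K$ invariant under $B_1$ and $B_2$ correspond to the ideals $\mathfrak a\subset\Gamma$ that contain $\Gamma+N-pq$.

Put $d=(p-1)(q-1)$. Oblomkov and Shende [10] proved that the HOMFLY polynomial of the torus knot, normalized to $1$ on the unknot, is
$$\mathbf P_{p,q}=(\mathsf a/\mathsf q)^{d}\,(1-\mathsf q^2)\sum_{\mathfrak a}\mathsf q^{2|\Gamma\setminus\mathfrak a|}\,(1-\mathsf a^2)^{g(\mathfrak a)-1}. \tag{5.1}$$
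The sum runs over all non-empty ideals of $\Gamma$, and $g(\mathfrak a)$ is the number of generators. The polynomial is invariant under $\mathsf q\to-1/\mathsf q$, so it is determined by the ideals of colength at most $d$.

If $n\in\Gamma\setminus\mathfrak a$, then no $n'\in\Gamma$ with $n-n'\in\Gamma$ belongs to $\mathfrak a$. There are at least $n+1-d$ such $n'$, since $\Gamma$ has $d/2$ gaps. An ideal of colength at most $d$ therefore contains every $n\ge2d$, and its generators are smaller than $2pq$.

For $N\ge3pq$ these ideals are thus exactly the graded invariant subspaces of $K$ of codimension at most $d$, with the same numbers of generators. Formula (5.1) becomes a count of subspaces of the fermion zero modes of the monopole. This proves (C).

## 6 Discussion

The torus knot monopole of [3] exists as a smooth non-abelian solution, but a rational value of $\epsilon_1/\epsilon_2$ is not enough. The Coulomb parameter has to be quantized and has to exceed a threshold fixed by the knot, and these conditions are also sufficient. No domain wall is needed to hold the monopole. The radius of the squashed sphere is a modulus, because (2.1) is invariant under dilations.

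Several questions remain open.

- For moderate $N$ we have shown that the zero set is a non-empty union of torus knots with total charge one. We have proved that it can be a single knot only for large $N$.
- For $m>1$ the condition $N>2mpq$ is necessary, but we have proved existence only for large $N$. The ADHM data near the threshold would require a matrix version of the flows of Section 3.
- We have not treated fundamental matter. In that theory the surface $\Sigma^-$ may become a dynamical string.
- The ideals in (5.1) are related to the rational Cherednik algebra and hence to the Calogero model [17]. It would be interesting to derive that model by quantizing fluctuations around these solutions.

## A The Prasad–Sommerfield monopole in the holomorphic gauge

We derive (4.2) from Nahm's description of the monopole [18]. Let
$$X=\begin{pmatrix}\rho&\bar\xi\\\xi&-\rho\end{pmatrix},\qquad\mathcal D=\partial_\eta-X,\qquad\eta\in[-\lambda,\lambda].$$
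The fibre of the bundle is $\ker\mathcal D\subset L^2([-\lambda,\lambda],\mathbb C^2)$. It is identified isometrically with $\mathbb C^2$ by $v\mapsto\psi=n\,e^{\eta X}v$, where $n^2=r/\sinh2\lambda r$. The connection is the projection of the trivial one, and $\phi$ is the projection of multiplication by $\eta$:
$$\phi=\Big(\lambda\coth2\lambda r-\frac1{2r}\Big)\frac Xr .$$
This pair solves the Bogomolny equation, and its curvature is $O(\lambda^2(1+\lambda r)^{-2})$.

Let $\psi$ be a section. The vectors $\mathcal D\partial_\xi\psi$ and $\mathcal D(\partial_\rho-\eta)\psi$ have only a second component, and $\mathcal D\mathcal D^\dagger=-\partial_\eta^2+r^2$ is a scalar operator. So the parts of $\partial_\xi\psi$ and $(\partial_\rho-\eta)\psi$ orthogonal to $\ker\mathcal D$ have the form $\mathcal D^\dagger(0,f)^T$ with $f(\pm\lambda)=0$. Their first components vanish at $\eta=\pm\lambda$.

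The functionals $\psi\mapsto e^{\mp\lambda\rho}\psi_1(\pm\lambda)$ therefore intertwine $D_\xi$ with $\partial_\xi$, and $D_\rho-\phi$ with $\partial_\rho$. They are represented by the vectors
$$s_\pm=n\,e^{\pm\lambda(X-\rho)}\begin{pmatrix}1\\0\end{pmatrix}.$$
These vectors consequently satisfy $D_{\bar\xi}s_\pm=(D_\rho+\phi)s_\pm=0$, so they are holomorphic sections of weight zero.

Their Gram matrix is (4.2), and its determinant is $|\xi|^2$. Finally, $(X-\rho)(1,0)^T=\xi\,(0,1)^T$, so the section $(s_+-s_-)/\xi$ is smooth. Hence (4.2) defines a smooth unimodular metric in the frame $\big((s_+-s_-)/\xi,\ s_-\big)$. It satisfies $\hat F=0$ for the flat metric $|d\zeta|^2+|d\xi|^2$.
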